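\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Spinodal, binodal and phase diagrams of rotating AdS black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point of a static charged AdS black hole can be read off from the
maximum of the pressure at which its heat capacity diverges. This method relies
on an enthalpy that is linear in the pressure, and it tests only local
stability. We remove both restrictions for Kerr-AdS black holes in every
dimension $d\geq 4$, with unequal angular momenta held fixed. A variational mass
formula shows that the thermodynamic volume is convex in the entropy wherever
the enthalpy is not. Hence, at fixed entropy, a rise in pressure never
destabilizes the black hole. It follows that phases can merge at a
multi-critical point only as the pressure is lowered, which answers a question
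of Wu and Mann. When no angular momentum vanishes, a single function of the
entropy determines the branching of all coexistence lines, and the phase diagram
is a rooted plane tree. Conversely, every such tree is realized in all
sufficiently high dimensions. This classifies the topologies of these phase
diagrams.
\end{abstract}

\maketitle

\section{Introduction}

When the cosmological constant is treated as a pressure, the mass of an AdS
black hole becomes an enthalpy \cite{Kastor}, and charged black holes behave
much like a van der Waals fluid \cite{Kubiznak}. Hendi, Panahiyan, Eslam Panah
and Jamil \cite{Hendi} proposed a short route to the critical point. They solve
$(\partial T/\partial S)_P=0$ for the pressure and maximize the resulting
function $P_{new}$. Their aim was to display all transitions, and all excluded
black hole sizes, on one curve. They carried this out for the van der Waals
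fluid and for the $d$-dimensional Reissner-Nordstr\"{o}m AdS black hole.

Rotating black holes are harder, since their enthalpy is a nonlinear and
generally implicit function of the pressure. They are also richer. Reentrant
transitions \cite{Reentrant}, triple points \cite{Triple}, and quadruple and
quintuple points \cite{WuMann} have been found numerically. Exact results cover
one spin \cite{WeiChengLiu}, two equal spins in five dimensions \cite{WeiLiu},
and the four-dimensional Kerr-Newman-AdS family, whose critical point was
recently proved to be unique \cite{Lee}. General classification schemes count the
extrema of an isobar \cite{Zhang}, but do not say how coexistence lines join.

For several unequal spins, the closest work is that of Wu and Mann
\cite{WuMann}. They observed that each new spin can add a phase, and that in
their examples coexistence lines merge as the pressure decreases. They asked
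when multi-criticality occurs, and whether phases can ever merge as the pressure
\emph{increases}. Thermodynamics alone does not decide this. Transitions that
exist only above a critical pressure occur in Lovelock gravity \cite{Frassino}
and for STU black holes \cite{Simovic}.

In this paper we prove three results for Kerr-AdS black holes. Theorem 1 shows
that $P_{new}$ is single valued for arbitrary spins and that phases never merge
as the pressure increases. Theorem 2 constructs a second function, $P_b$, which
decides global stability, and shows that the phase diagram is a tree. Theorem 3
shows that every tree occurs. No numerical input is used.

Section \ref{Review} recalls the method of Ref. \cite{Hendi} and the Kerr-AdS
thermodynamics. Section \ref{Approach} derives the mass formula and proves
Theorem 1. Sections \ref{Tree} and \ref{High} prove Theorems 2 and 3. We close
with the scope of the results.

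\section{Brief review}\label{Review}

\subsection{Local and global stability}

We set Newton's constant to one and keep all charges and angular momenta fixed.
A black hole with $T>0$ is \emph{locally stable} if $(\partial T/\partial S)_P>0$.
It is \emph{globally stable} if no black hole of the same family, at the same
$T$ and $P$, has a lower Gibbs free energy $G=M-TS$. A point of the $T$--$P$
plane with exactly $m\geq 3$ globally stable black holes is an $m$-tuple, or
multi-critical, point.

The two notions differ already for the four-dimensional charged black hole. In
terms of the horizon radius $r$, local stability is lost below the spinodal
\cite{Hendi}
\begin{equation}
P_{new}=\frac{1}{8\pi r^{2}}-\frac{3q^{2}}{8\pi r^{4}} .
\end{equation}
Global stability is lost below the binodal, which follows from the Maxwell
construction \cite{Spallucci}:
\begin{equation}
P_{b}=\frac{3}{8\pi r^{4}}\left(\sqrt{r^{2}+3q^{2}}-2q\right)^{2},\qquad r>q>0 .
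\end{equation}
The curves touch at their common maximum, $r^2=6q^2$. It is the larger region
$P<P_b$ that is absent in equilibrium. We want both curves for rotating black
holes, where even their existence as single-valued functions needs proof.

\subsection{Kerr-AdS black holes}

Write $d=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$, and put $n=d-2$. With AdS
radius $l=1/g$, the pressure is $P=n(n+1)g^{2}/16\pi$. The black hole of Ref.
\cite{GLPP} has rotation parameters $0\leq a_i<l$ for $i=1,\dots,N$. Let
$\Xi_i=1-g^2a_i^2$, and let $\varpi$ be the area of the unit $n$-sphere.
Eliminating the mass parameter from the formulas of Ref. \cite{GPP} gives
\begin{equation}
S=\frac{\varpi}{4}\,r^{\epsilon-1}\prod_{i=1}^{N}\frac{r^{2}+a_i^{2}}{\Xi_i},\qquad
J_i=\frac{\mu a_i}{\Xi_i},\qquad
M=\mu\left(\sum_{i=1}^{N}\frac{1}{\Xi_i}-\frac{1-\epsilon}{2}\right),\qquad
\mu=\frac{(1+g^{2}r^{2})S}{2\pi r}. \label{KAdS}
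\end{equation}
These obey $dM=TdS+\sum\Omega_idJ_i+VdP$ \cite{GPP,Cvetic}. The temperature is a
positive multiple of the logarithmic derivative of
$r^{\epsilon-2}(1+g^2r^2)\prod(r^2+a_i^2)$. That function is log-convex in
$\ln r$, so $r$ is a nondegenerate outer horizon exactly when $T>0$. We keep the
states with $T\leq0$ as auxiliary points of each isobar.

\section{A convexity approach to phase transitions}\label{Approach}

\subsection{The mass formula}

Put $s=S/2\pi$, $t=2\pi T$, $j_i=J_i/s$ and $\kappa=8\pi/\varpi$. Extend the list
of spins to length $n$ by setting $a_i=J_i=0$ for $N<i\leq n$. Unmarked sums and
products run over $i=1,\dots,n$. Define
\begin{equation}
\rho_i=\frac{r^{2}+a_i^{2}}{r\,\Xi_i},\qquad
\omega_i=\frac{(1+g^{2}r^{2})(1+g^{2}a_i^{2})}{2r\,\Xi_i},\qquad
\zeta=\frac{1-g^{2}r^{2}}{2r}.
\end{equation}
Equation (\ref{KAdS}) gives $j_i=a_i(1+g^2r^2)/(r\Xi_i)$, and direct substitution
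yields
\begin{equation}
g^{2}\rho_i=\omega_i-\zeta,\qquad
\frac{1+j_i^{2}}{\rho_i}=\omega_i+\zeta,\qquad
\prod\rho_i=\kappa s,\qquad M=s\sum\omega_i . \label{ident}
\end{equation}
In particular $\omega_i^2=\zeta^2+g^2(1+j_i^2)$.

The first two relations say that the $\rho_i$ are a stationary point of
\begin{equation}
\mathcal{L}=\frac{s}{2}\sum\left[g^{2}\rho_i+\frac{1+j_i^{2}}{\rho_i}\right]
+s\zeta\left(\sum\ln\rho_i-\ln\kappa s\right), \label{Lag}
\end{equation}
with $\zeta$ acting as a Lagrange multiplier. Since $\mathcal{L}$ is strictly
convex in the variables $\ln\rho_i$, we obtain
\begin{equation}
M(s,J,P)=\min_{\rho_i>0,\ \prod\rho_i=\kappa s}\ \frac{s}{2}\sum
\left[g^{2}\rho_i+\frac{1+j_i^{2}}{\rho_i}\right]. \label{mass}
\end{equation}
Conversely, for any $s>0$, $J_i\geq0$ and $g>0$ this problem has a unique
minimizer. Its multiplier $\zeta$ determines $r$, and then $j_i$ determines
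$a_i\in[0,l)$. So $(s,J,P)$ are global coordinates on the family. The minimum is
nondegenerate, so $M$ is analytic in $s$, $J_i$ and $g^2$, including at $g=0$.
For $d=4$, Eq. (\ref{mass}) gives $M^2=\frac{s}{2}(1+2g^2s)(1+2g^2s+j_1^2)$, the
formula of Ref. \cite{Caldarelli}.

Differentiating $\mathcal{L}$ at its stationary point gives
\begin{equation}
t=\frac{\partial M}{\partial s}=\sum\frac{1}{\rho_i}-(n+1)\zeta,\qquad
2PV=g^2s\sum\rho_i=M-n\mathcal{E},\qquad \mathcal{E}\equiv s\zeta . \label{tV}
\end{equation}
Here $\mathcal{E}$ is the grand potential $G-\sum\Omega_iJ_i$, and the relation
for $PV$ is Dolan's identity \cite{Dolan}. Equation (\ref{ident}) also gives
\begin{equation}
M=\Phi(s,\mathcal{E})\equiv\sum\sqrt{\mathcal{E}^{2}+g^{2}s^{2}+g^{2}J_i^{2}} . \label{Phi}
\end{equation}

Let a dot denote $s\,\partial/\partial s$ at fixed $P$ and $J$, and define
\begin{equation}
b_i=\frac{j_i^{2}}{\rho_i\omega_i}=\frac{j_i^2}{1+j_i^2}\left(1+\frac{\zeta}{\omega_i}\right)\in[0,2),\qquad
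A=\sum\frac{b_i}{\rho_i},\qquad B=\sum b_i,\qquad H=\sum\frac{1}{\omega_i}.
\end{equation}
From Eq. (\ref{ident}) we have $\dot\rho_i/\rho_i=-\dot\zeta/\omega_i-b_i$. These
terms sum to one, so $\dot\zeta=-(1+B)/H<0$. Using
$1/(\rho_i\omega_i)=1+\zeta/\omega_i-b_i$, we find
\begin{equation}
\dot t=A-\frac{(1+B)U}{H},\qquad t=g^2H+\zeta U,\qquad
U\equiv\sum\frac{1}{\rho_i\omega_i}-n-1=\zeta H-1-B . \label{tdot}
\end{equation}
The spinodal is therefore the algebraic locus $AH=(1+B)U$. For $J=0$ it reduces
to $P=(d-2)(d-3)/16\pi r^2$, the neutral case of Ref. \cite{Hendi}.

Finally, $\prod\rho_i$ decreases with $\zeta$. Hence $r\geq l$, that is
$\zeta\leq0$, holds exactly when $P\geq P_*(s)$, where $P_*$ is the pressure at
which
\begin{equation}
g^{n}=\frac{1}{\kappa s}\prod\sqrt{1+j_i^{2}} . \label{Pstar}
\end{equation}

\subsection{Stability is monotonic in the pressure}

For $s_1\leq s_2\leq s_3$, let $\Delta f=f[s_1,s_2,s_3]$ be the second divided
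difference at fixed $P$ and $J$. Coincident points are allowed, and
$\Delta f=f''/2$ when all three coincide.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\geq4$ and let at least one $J_i$
be nonzero. If $\Delta M\leq0$ at some $P>0$, then the state at $s_2$ has $r<l$,
and $\Delta V>0$. Consequently there is a number
$p(s_1,s_2,s_3)\in[0,P_*(s_2))$ such that $\Delta M$ has the sign of $P-p$ for
all $P>0$.}

\medskip\noindent\emph{Proof.} Let $\zeta_2$ and $H_2$ denote values at $s_2$.
Suppose first that $\zeta_2\geq0$. Every term of $\Phi$ is convex in
$(s,\mathcal{E})$, and a term with $J_i\neq0$ has a positive definite Hessian.
Subtract from $\Phi$ its tangent plane at $(s_2,\mathcal{E}(s_2))$, and evaluate
the result along the isobar. This gives
\begin{equation}
M(s)-c\,\mathcal{E}(s)-(\text{affine function of }s)=(s-s_2)^{2}Q(s),\qquad Q>0,
\end{equation}
where $c=\partial\Phi/\partial\mathcal{E}=\zeta_2H_2$. Since $\omega_i>|\zeta|$,
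we have $0\leq c<n$. The divided difference of the right side is a weighted mean
of $Q(s_1)$ and $Q(s_3)$. Thus $\Delta M>c\,\Delta\mathcal{E}$, and Eq.
(\ref{tV}) turns this into
\begin{equation}
(n-c)\,\Delta M+2Pc\,\Delta V>0 . \label{key}
\end{equation}
If $\Delta M\leq0$, then $c>0$ and $\Delta V>0$, as claimed.

Now suppose $\zeta_2<0$. We show that $\Delta M>0$. Freeze $\zeta=\zeta_2$ in Eq.
(\ref{Lag}), and let $\ell(s)$ be the minimum of $\mathcal{L}$ over unconstrained
$\rho_i$. Then $\ell\leq M$, with equality at $s_2$, so $\Delta M\geq\Delta\ell$.
In the variables $Y_i=s\rho_i$,
\begin{equation}
\ell(s)=|\zeta_2|\,s\ln\kappa s+\sum\min_{Y_i>0}\left[\frac{g^{2}Y_i}{2}
+\frac{s^{2}+J_i^{2}}{2Y_i}+|\zeta_2|\,s\ln\frac{s}{Y_i}\right].
\end{equation}
Each bracket is jointly convex in $(s,Y_i)$, so its minimum is convex in $s$. The
first term has a positive second derivative. Hence $\Delta\ell>0$.

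Lastly, $\partial_P\Delta M=\Delta V$. So $\Delta M$ has positive slope at each of
its zeros in $P>0$, and it is positive for $P\geq P_*(s_2)$. It therefore has at
most one zero. We call it $p$, and set $p=0$ if there is none. $\square$

\medskip
There are two immediate consequences, valid even if some spins vanish.

I) \emph{The spinodal is single valued.} Put $P_{new}(s)=p(s,s,s)$. Then
$(\partial T/\partial S)_P$ has the sign of $P-P_{new}(s)$. Where $P_{new}>0$, it
is analytic and $P_{new}'=-M'''/V''$ with $V''>0$, primes denoting
$s$-derivatives. The solutions of $M''=M'''=0$, which are the critical points,
are thus exactly the stationary points of $P_{new}$ with $P_{new}>0$.

II) \emph{There are no inverted multi-critical points.} Let three locally stable
black holes with $s_1<s_2<s_3$ share $T$, $P$ and $G$. Then $\Delta M=0$. Move
along the coexistence line of the outer two, on which
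$dT/dP=(V_3-V_1)/(S_3-S_1)$. Since $dG=-SdT+VdP$,
\begin{equation}
\frac{d(G_2-G_1)}{dP}=-(s_2-s_1)(s_3-s_2)\,\Delta V<0 .
\end{equation}
The intermediate phase always appears on the high-pressure side. This answers the
second question of Ref. \cite{WuMann} in the negative.

\section{The binodal and the phase diagram}\label{Tree}

From now on $J_1,\dots,J_N$ are all nonzero. Let $s_0$ be the unique root of
$2\sum j_i^2/(1+j_i^2)=n-1$. It corresponds to the extremal asymptotically flat
black hole. Define
\begin{equation}
P_b(s)=\sup_{s'>0}\,p(s,s,s'),
\end{equation}
with the three arguments put in increasing order. By a \emph{tree} we mean a
finite rooted plane tree whose root has one edge, and whose other vertices are
leaves or have at least two upward edges.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $d\geq4$ and let $J_1,\dots,J_N$ be
nonzero.}

\emph{(i) A black hole is globally stable if and only if $P\geq P_b(s)$. The
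function $P_b$ is continuous in $(s,J)$ and obeys $P_{new}\leq P_b\leq P_*$. It is
positive exactly for $s>s_0$, where it has finitely many local extrema.}

\emph{(ii) The coexistence lines form a tree rooted at $T=P=0$, along which $P$
increases away from the root. Each $m$-tuple point has one line below it and
$m-1$ lines above it. The leaves are critical points. They are the local maxima of
$P_b$, all of which are local maxima of $P_{new}$, and they include every global
maximum of $P_{new}$. Their number is}
\begin{equation}
L=1+\sum_{m\text{-tuple points}}(m-2). \label{Euler}
\end{equation}

\emph{(iii) Every globally stable black hole with $r<l$ has $T<(d-2)/2\pi l$, the
Hawking-Page temperature. This covers all coexisting phases and all leaves.}

\medskip\noindent\emph{Proof.} \emph{Shape of an isobar.} Apply the
arithmetic-geometric mean inequality to each half of Eq. (\ref{mass}):
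\begin{equation}
M\geq M_0\equiv\frac{ns}{2}\left[\frac{\prod(1+j_i^{2})}{\kappa s}\right]^{1/n},
\qquad M\geq\frac{n}{2}\,g^2s\,(\kappa s)^{1/n}. \label{bounds}
\end{equation}
Here $M_0$ is the mass at $g=0$. As $2N+1>n$, $M$ diverges for $s\to0$, and it
grows faster than linearly for $s\to\infty$. If $t\leq0$, Eq. (\ref{tV}) forces
$\zeta>0$, and Eq. (\ref{tdot}) then gives $U<0$ and $\dot t>0$. So $M$ is
strictly convex and decreasing up to a unique extremal point, and increasing
beyond it.

For $T>0$, the minimum of $M-TS$ over $s$ is therefore attained at a black hole.
Global stability at $s$ means that the tangent at $s$ lies nowhere above the graph
of $M$. We use this as the definition for $t\leq0$ too. There it always holds,
with a single point of contact.

\emph{Part (i).} The tangent condition reads $M[s,s,s']\geq0$ for all $s'$. By
Theorem 1 this is $P\geq P_b(s)$, and $P_{new}\leq P_b\leq P_*$. If $P>P_b(s)$, all
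these divided differences are strictly positive. Then the tangent has a single
contact, and $M''>0$ there. Call such a state \emph{strict}. Because the bounds
(\ref{bounds}) are locally uniform, strictness is an open condition in
$(s,J,P)$. So is the failure of global stability. Hence $P_b$ is continuous.

For $s<s_0$ we have $M_0'<0$. Thus $t<0$ at small $P$, and $P_b(s)=0$. For
$s>s_0$ the tangent to $M_0$ has positive slope, while $M_0$ grows more slowly than
linearly. The tangent condition then fails at small $P$, so $P_b(s)>0$. Also
$P_b\leq P_*\to0$ as $s\to\infty$.

Fix $P>0$. The zeros of the analytic function $M''$ lie in the compact interval
between $t=0$ and $\zeta=0$, so they are finite in number. Call the components of
$\{s:P_b(s)>P\}$ the \emph{gaps}. They are the intervals on which $M$ exceeds its
convex envelope. Each gap is spanned by a common tangent of positive slope, whose
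points of contact are coexisting phases. Each gap contains a zero of $M''$, so
there are finitely many gaps.

A state with $P_b(s)=P$ is globally stable but not strict. It is therefore a zero
of $M''$ or an end of a gap. Thus the positive level sets of $P_b$ are finite. By
Eq. (\ref{mass}) and the Tarski-Seidenberg theorem, $P_b$ is semialgebraic. Such a
function is constant or strictly monotonic on each of finitely many intervals
\cite{Dries}. On $s>s_0$ constant pieces have just been excluded, which proves (i).

\emph{Part (ii).} The ends of the gaps, and hence their coexistence temperatures,
vary continuously with $P$ until $P$ reaches a local extremum of $P_b$. Below the
lowest extremum there is one gap. Its left end tends to $s_0$ as $P\to0$, so its
temperature tends to zero.

A point $s$ is a local minimum of $P_b$ exactly when it is the common end of two
gaps at $P=P_b(s)$. These gaps share the tangent at $s$. An $m$-tuple point thus
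corresponds to $m-2$ minima of equal height, which separate $m-1$ gaps. Just below
that pressure the gaps are united, and just above it they have separated. Apart
from these points, different gaps have different temperatures, ordered as their
entropies.

At a local maximum of $P_b$, a gap shrinks to a point and its line ends. That point
is not the end of any gap, so $M''=0$ there and $P_{new}=P_b$. Since
$P_{new}\leq P_b$, it is a local maximum of $P_{new}$, and hence a critical point.
In particular the two functions have the same maximum value, so a global maximizer
of $P_{new}$ also maximizes $P_b$.

The phase diagram is therefore the tree of components of the sets $\{P_b>P\}$,
known in Morse theory as the merge tree of $P_b$. Maxima and minima of $P_b$
alternate, beginning and ending with a maximum. This gives Eq. (\ref{Euler}).

\emph{Part (iii).} By Theorem 1, all states with $r\geq l$ are strict. So
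coexisting phases and leaves have $r<l$. The slopes of supporting tangents increase
with $s$. A globally stable state with $r<l$ is therefore colder than the state
$\zeta=0$ of its isobar, which has $t=g\sum(1+j_i^2)^{-1/2}<ng$. $\square$

\section{All trees occur in higher dimensions}\label{High}

We now take spins of the form
\begin{equation}
J_1\geq\dots\geq J_{L-1}\geq J_L=\dots=J_N>0 , \label{family}
\end{equation}
where the smallest has multiplicity $\nu=N-L+1$. The use of well separated spins
below is suggested by the numerical observations of Ref. \cite{WuMann}.

\medskip\noindent\textbf{Theorem 3.} \emph{For each $L\geq1$ there is a $d_0(L)$
such that the following holds in every dimension $d\geq d_0(L)$.}

\emph{(a) For all spins (\ref{family}) the phase diagram has at most $L$ leaves, so
at most $L+1$ phases coexist.}

\emph{(b) Every tree with $L$ leaves is the phase diagram for some spins
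(\ref{family}). In particular, an $(L+1)$-tuple point occurs.}

\medskip
In this section we measure $\rho_i$ in units of $l$, and $\omega_i$, $\zeta$, $t$
in units of $g$. With $\zeta=\sinh\chi$,
\begin{equation}
\omega_i=\sqrt{\cosh^{2}\chi+j_i^{2}},\qquad \rho_i=\omega_i-\sinh\chi,\qquad
\sum\ln\rho_i=\ln(\kappa g^{n}s). \label{scaled}
\end{equation}
Equation (\ref{tdot}) and the formula for $t$ in Eq. (\ref{tV}) hold with $g=1$.
All estimates refer to $n\to\infty$ at fixed $L$.

\subsection{Counting the critical points}

\emph{Small entropies are locally stable.} Suppose $\dot t\leq0$. Then $\zeta>0$
and $AH\leq(1+B)U$. Both $\rho_i$ and $\omega_i$ increase with $J_i$. Also
$1/(\rho_i\omega_i)<2$ for $i>N$, and $n\leq2N$. Therefore
\begin{equation}
A\geq\frac{\nu b_L}{\rho_L},\qquad H\geq\frac{n-L+1}{\omega_L},\qquad
1+B<\nu b_L+2L,\qquad U<\frac{N}{\rho_L\omega_L}.
\end{equation}
These give $(n-N-L+1)\,\nu b_L<2LN$. For large $n$ we conclude that
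\begin{equation}
\dot t\leq0\quad\Longrightarrow\quad
\frac{\nu j_L^{2}}{1+j_L^{2}}\leq\nu b_L<4L,\qquad 1+B<6L . \label{heavy}
\end{equation}
Define $s_L$ by $\nu j_L^2/(1+j_L^2)=4L$. Then $\dot t>0$ for $s\leq s_L$, at every
pressure.

\emph{Location of the leaves.} At a leaf, $\dot t=0$, $\chi>0$ and $t<n$. We have
$1/\rho_i=e^{\chi}$ for $i>N$, and $1/\rho_L\geq e^{\chi}/(1+j_L^2)$. Dropping the
positive terms with $i<L$ and using Eq. (\ref{heavy}),
\begin{equation}
n>t\geq(n+1-5L)e^{\chi}-(n+1)\sinh\chi\geq(n+1-10L)\cosh\chi .
\end{equation}
Hence $\chi=O(n^{-1/2})$. Equation (\ref{tdot}) then gives
$\sum j_i^2/\omega_i^3\leq A<\zeta(1+B)=O(n^{-1/2})$.

Let $k\in\{0,\dots,L-1\}$ be the number of spins with $j_i>1$ at the leaf, and put
\begin{equation}
x=\sum_{i\leq k}\frac{1}{j_i}\propto s,\qquad v=\sum_{i>k}j_i^{2}\propto s^{-2}.
\end{equation}
The bound on $A$ shows that every leaf lies in a region
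\begin{equation}
|\chi|+x+v=O(n^{-1/2}), \label{region}
\end{equation}
with a constant that depends only on $L$. It remains to show that each $k$ allows at
most one leaf.

\emph{Expansion in the region (\ref{region}).} For $i\leq k$, the ratio $\rho_i/j_i$
is analytic in $(\chi,1/j_i)$ near the origin, and equals one at $1/j_i=0$. For
$i>k$, $\rho_i$ is analytic in $(\chi,j_i^2)$ near the origin, and equals
$e^{-\chi}$ at $j_i=0$. With $\sigma=\ln s$, Eqs. (\ref{tV}) and (\ref{scaled})
along an isobar become
\begin{equation}
t=h(\chi)+e_1(\chi,\sigma),\qquad
(n-k)\chi+(k+1)\sigma=\text{const}+e_2(\chi,\sigma),
\end{equation}
where $h=(n-k)\cosh\chi-(k+1)\sinh\chi$. The functions $e_1$, $e_2$ and their
partial derivatives up to third order are $O(x+v)$. Moreover
\begin{equation}
\partial_\sigma^{\,a}e_1=x-\tfrac12(-2)^{a}v+o(x+v),\qquad 0\leq a\leq3 .
\end{equation}

Differentiating the constraint gives $\dot\chi=-(1+o(1))(k+1)/n$ and
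$\ddot\chi,\dddot\chi=O((x+v)/n)$. Also $h'=h'''=O(\sqrt n)$ and $h''=n(1+o(1))$.
With $R=1/n+x+v$, the chain rule yields
\begin{equation}
\ddot t=\frac{(k+1)^{2}}{n}+x-2v+o(R),\qquad \dddot t=x+4v+o(R). \label{derivs}
\end{equation}
Thus $\ddot t+\dddot t>0$, so $s\ddot t$ increases strictly along an isobar in this
region. At a leaf $\ddot t=0$, which forces $v\geq1/(4n)$.

Suppose two leaves $s'\neq s''$ have the same $k$. Since $v\propto s^{-2}$, we have
$|\ln(s''/s')|=O(\ln n)$. Between them $x+v$ is bounded by its end values, because
it is convex in $\sigma$. As $\dot\chi=O(1/n)$, the isobar through the leaf $s'$
stays in a region (\ref{region}) all the way to $s''$.

On that isobar $\dot t=\ddot t=0$ at $s'$, and $s\ddot t$ is increasing. So
$\dot t>0$ at $s''$, which means $P_{new}(s'')<P_{new}(s')$. Exchanging the two
leaves gives the opposite inequality. This contradiction, together with Eq.
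(\ref{Euler}), proves (a). It also proves (b) for $L=1$.

\subsection{Prescribing the tree}

Let $L\geq2$. A tree with $L$ leaves is determined by the ordering, ties included,
of the $L-1$ local minima of $P_b$. Every tree arises from some ordering. To see
this, give its vertices heights that increase away from the root, and give the
$k$th minimum the height of the vertex where the paths to leaves $k$ and $k+1$
separate. It therefore suffices to realize all orderings.

\emph{Limiting isobar.} Write
\begin{equation}
s=e^{\sqrt n\,z},\qquad J_i=e^{\sqrt n\,z_i},\qquad \kappa g^{n}=e^{-\sqrt n\,\tau},
\qquad z_1>\dots>z_L .
\end{equation}
Larger $\tau$ means lower pressure. Let $z$, $z_i$ and $\tau$ be bounded, and let
$s\geq s_L$, so that $\nu j_L^2=O(1)$. Note that $s_L$ corresponds to $z=z_L+o(1)$.
For $|\chi|\leq1$,
\begin{equation}
\sum\ln\rho_i=-(n-L+1)\chi+\sqrt n\sum_{i<L}(z_i-z)_++O(1),
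\end{equation}
where $y_+=\max(y,0)$. The left side decreases with $\chi$, so the unique solution
of the constraint (\ref{scaled}) is
\begin{equation}
\chi=\frac{X(z)}{\sqrt n}+O(1/n),\qquad X(z)=\tau-z+\sum_{i<L}(z_i-z)_+ .
\end{equation}
Substituting in Eq. (\ref{tV}) gives, uniformly,
\begin{equation}
t-n=\frac{X^{2}}{2}-\sum_{i<L}\left[1-\frac{1}{\sqrt{1+j_i^{2}}}\right]
-\frac{\nu j_L^{2}}{2}+o(1). \label{profile}
\end{equation}

The limiting profile is a sawtooth. It equals $X^2/2-k$ on $z_{k+1}<z<z_k$, where
$z_0=\infty$, and it rises by one across each $z_k$ with $1\leq k<L$. Outside the
range of Eq. (\ref{profile}) we only need monotonicity: $t$ increases for
$s\leq s_L$ by Eq. (\ref{heavy}), and for $\chi<0$ by Theorem 1.

Write $X(z_k)=\tau+c_k$. Then $c_1=-z_1$ and $c_{k+1}-c_k=(k+1)(z_k-z_{k+1})$, so any
increasing sequence $c_1,\dots,c_L$ can be chosen. When $\tau+c_1>0$, the valleys of
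the profile have heights
\begin{equation}
\theta_k(\tau)=\tfrac12(\tau+c_k)^{2}-k\quad(1\leq k<L),\qquad\theta_0=0 .
\end{equation}
The $k$th valley lies just to the left of $z_k$, and the zeroth lies at $z=\tau$.

\emph{Choice of spins.} Given $\eta\in[-\delta,\delta]^{L-1}$, set $c_L=\sqrt{2L}$ and
define recursively
\begin{equation}
c_k=-\eta_k+\Big[2k+2\min_{0\leq i<k}\theta_i(\eta_k)\Big]^{1/2},\qquad 1\leq k<L .
\end{equation}
This is continuous in $\eta$, and $c_k=\sqrt{2k}$ at $\eta=0$. For small $\delta$ and
$|\tau|\leq2\delta$, each difference $\theta_k-\theta_i$ with $i<k$ increases with
$\tau$ at a rate bounded below. Hence
\begin{equation}
\theta_k(\tau)-\min_{i<k}\theta_i(\tau)\ \text{ has the sign of }\ \tau-\eta_k ,
\label{sign}
\end{equation}
and its modulus is at least a constant times $|\tau-\eta_k|$.

At $\eta=0$ and $\tau=0$, all valleys have height zero. For $0\leq k<L$, let
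$\bar z_k\in(z_{k+1},z_k)$ be the point where $X=\sqrt{2k+1}$ in this case, so that the
profile equals $1/2$ there. Keep these points fixed, and put
$I_k=[\bar z_k,\bar z_{k-1}]$ for $1\leq k<L$.

Fix $\delta$ so small that, for all $\eta$ and all $|\tau|\leq2\delta$, the points
$z_k$, $\bar z_k$ and $\tau$ keep their order, $|\theta_k|<1/8$, and the profile exceeds
$3/8$ at every $\bar z_k$. Equation (\ref{profile}) then gives
\begin{equation}
t-n\geq\theta_k-o(1)\ \text{ on }I_k,\qquad
t-n\geq\min_{i<k}\theta_i-o(1)\ \text{ for }z\geq\bar z_{k-1}. \label{lower}
\end{equation}

\emph{Locating the stable states.} Fix a bath temperature $t_0=n+O(1)$, and let $F$ be
the off-shell free energy, with $dF/ds\propto t-t_0$. Suppose $t\leq t_0-\gamma$ on a
fixed interval $z'\leq z\leq z''$, with $\gamma>0$ fixed. Let $s'$ and $s''$ be the
corresponding entropies. Since $t\leq n+O(1)$ on $(0,s'']$, for $s\leq s'$ we have
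\begin{equation}
\int_s^{s''}(t-t_0)\,ds\leq O(1)\,s'-\gamma\,(s''-s')<0 ,
\end{equation}
because $s''/s'\to\infty$. The integral is also negative for $s'<s<s''$. So every global
minimizer of $F$ has $z\geq z''$. We apply this three times.

First let $\tau<\eta_k$. By Eq. (\ref{sign}) we can take $t_0-n$ strictly between
$\theta_k$ and the larger number $\min_{i<k}\theta_i$. Choose $[z',z'']$ just to the left
of $z_k$. The minimizer lies at or beyond $z''$ and has $t=t_0$, so by Eq. (\ref{lower})
it lies before $\bar z_{k-1}$. Thus $I_k$ contains a globally stable state.

Next let $\tau>\eta_k$. Take $t_0-n$ strictly between $\theta_k$ and a lower valley
$\theta_i$ with $i<k$, and choose $[z',z'']$ in that valley. The minimizer lies to the
right of $I_k$. A globally stable state in $I_k$ would then have $t\leq t_0$, contrary to
Eq. (\ref{lower}). So $I_k$ contains none.

Finally take $t_0=n+1/4$ and $[z',z'']$ near $z=\tau$. The same reasoning shows that no
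$\bar z_k$ is globally stable for $|\tau|\leq2\delta$.

\emph{Conclusion.} Let $\tau_k(\eta)$ be the value of $\tau$ that corresponds to the
pressure $\min_{I_k}P_b$. By Theorem 2(i), $\tau_k$ is continuous in $\eta$, and $I_k$
contains a globally stable state exactly when $\tau\leq\tau_k$. The first two cases apply
uniformly when $|\tau-\eta_k|$ is bounded away from zero. Hence $\tau_k(\eta)\to\eta_k$
uniformly as $n\to\infty$.

The third case shows that the minimum over $I_k$ is attained in its interior. We have thus
found $L-1$ local minima of $P_b$. By part (a) there are no others.

Take $n$ so large that $|\tau_k(\eta)-\eta_k|\leq\delta/2$ for all $k$ and $\eta$. For any
$\eta^*\in[-\delta/2,\delta/2]^{L-1}$, the map
\begin{equation}
\eta\mapsto\eta^*+\eta-\big(\tau_1(\eta),\dots,\tau_{L-1}(\eta)\big)
\end{equation}
sends the cube $[-\delta,\delta]^{L-1}$ into itself. By Brouwer's theorem it has a fixed
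point, at which $\tau_k=\eta_k^*$ for every $k$. All orderings of the minima therefore occur,
exact ties included. This proves (b). $\square$

\section{Closing remarks}

We have extended the approach of Ref. \cite{Hendi} to rotating black holes in all dimensions,
and from local to global stability.

\emph{First}, the spinodal $P_{new}$ is single valued for arbitrary spins. When no spin
vanishes, its highest maximum is always the end of a true coexistence line, and the entropies
excluded in equilibrium are exactly those with $P_b>P$.

\emph{Second}, Kerr-AdS phases never merge as the pressure increases. When no spin vanishes,
multi-criticality occurs exactly when $P_b$ has more than one local maximum, and this requires
at least two local maxima of $P_{new}$.

\emph{Third}, taken over all dimensions, the phase diagrams with nonzero spins are exactly the
trees. In high dimension, the rule of one new phase per distinct spin \cite{WuMann} is a sharp
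bound within the family (\ref{family}).

These results have limits. Stability is meant among Kerr-AdS black holes at fixed $J_i$, as in
Refs. \cite{Triple,WuMann}; superradiance and other competing solutions are not considered. If
some spins vanish, Theorem 1 still holds, but $M-TS$ need not attain its minimum at a black
hole. Theorem 2 does not cover that case, in which the zeroth-order transitions of Ref.
\cite{Reentrant} arise. We have not estimated $d_0(L)$. Nor have we determined which trees occur
in a given low dimension, or whether at most $N+1$ phases coexist for completely general spins.
The mass formula (\ref{mass}) reduces these last questions to the study of one semialgebraic
function of one variable.

\end{document}
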